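\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{\bfseries On the Minimal Entropy Production of Markov Generators\\ with Prescribed Slow Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate, from both sides, the least entropy production of an $n$-state Markov generator whose slow eigenvalues are prescribed. Suppose first that only the slowest mode $-d+\ii\omega$ is given, and put $R=\omega/d\geq1$. Oberreiter, Seifert, and Barato conjectured the lower bound $dR^2$, and Shiraishi recently disproved it. We show that, for $n\geq CR$, the minimal cost lies between $d\,n^{-Cn/R}$ and $d\,(2R)^{-cn/R}$, with absolute constants. The exponents agree up to a constant factor whenever $n$ is at most polynomial in $R$. Suppose next that all eigenvalues with decay rate below $\Gamma$ are given. Every finite self-conjugate list is realized, with entropy production tending to zero, so no finite set of slow modes forces dissipation. If the slowest entries are nonreal and have decay rate $d$, the minimal cost is $n^{-d/(\Gamma-d)+o(1)}$. The whole spectrum does force dissipation, through the inequality $\tr\ee^{tQ}\geq\ee^{-\sigma t/4}$. Its constant is optimal, and for the spectrum of a phase diffusion it asymptotically returns the conjectured bound. The lower bounds come from counting closed walks. The realizing generators attach an oscillator to a Leslie chain built from a truncated Weierstrass factor.
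\end{abstract}

\section{The problem and the main results}\label{sec:intro}

Let $Q$ be an irreducible Markov generator on a finite set, with zero row sums and stationary distribution $\pi$. Its stationary fluxes and its entropy production rate are
\begin{equation}\label{eq:sigma}
 a_{ij}=\pi_iQ_{ij}\quad(i\ne j),\qquad
 \sigma(Q)=\sum_{i<j}(a_{ij}-a_{ji})\log\frac{a_{ij}}{a_{ji}}.
\end{equation}
A term is $0$ if both fluxes vanish and $+\infty$ if exactly one does. A nonzero eigenvalue of largest real part is called \emph{slowest}. For $\nu=-d+\ii\omega$ with $d,\omega>0$, we study
\[
 s_n(\nu)=\inf\{\sigma(Q):Q\text{ has at most $n$ states and $\nu$ is a slowest eigenvalue of }Q\},
\]
with $\inf\varnothing=+\infty$. The \emph{coherence ratio} of $\nu$ is $R=\omega/d$. Rescaling time shows that $s_n(\nu)/d$ depends only on $n$ and $R$.

If $\sigma(Q)=0$, the chain is reversible and its spectrum is real. An oscillating mode therefore needs some dissipation, and the question is how much. Other resources needed by such a mode are well understood. The theorem of Dmitriev and Dynkin~\cite{DD} bounds the number of states: every nonzero eigenvalue of an $n$-state generator with $n\geq3$ satisfies
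\begin{equation}\label{eq:DD}
 R\leq\cot(\pi/n)\leq n/\pi.
\end{equation}
Verbeken and Ginis~\cite{VG} found the least bound on the transition rates for which a one-way cycle has a prescribed eigenvalue, without requiring that eigenvalue to be slowest. Their problem is the starting point of this paper. We replace the rate bound by $\sigma$, allow every support, and require the mode to govern relaxation. The cycle affinity needed for a given coherence was conjectured by Barato and Seifert~\cite{BS} and is established in~\cite{OIK,KOI}.

For entropy production, Oberreiter, Seifert, and Barato~\cite{OSB} conjectured that
\begin{equation}\label{eq:OSB}
 s_n(\nu)\geq\omega^2/d\qquad\text{whenever }R\geq1.
\end{equation}
Equivalently, a clock that stays coherent for $\mathcal N=R/2\pi$ periods produces entropy at least $4\pi^2\mathcal N$ per period. Bounds of this kind have been derived for weak noise~\cite{SF,Kol} and for normal generators~\cite{Jia}. Gu~\cite{Gu} proved a general version with an additional factor that depends on the eigenvector. Shiraishi~\cite{Shiraishi} then disproved \eqref{eq:OSB} by a family with finite coherence and vanishing entropy production, which also excludes other bounds in terms of the slowest eigenvalue alone.

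The failure of \eqref{eq:OSB} is thus known. Two questions remain. What is the actual size of $s_n(\nu)$? And can a universal bound be recovered by prescribing more eigenvalues, or by separating the oscillating pair from the rest of the spectrum? Our first result concerns the first question.

\begin{theorem}[Minimal cost of the slowest mode]\label{thm:slowest}
There are absolute constants $c,C>0$ such that, for $R\geq1$ and $n\geq CR$,
\begin{equation}\label{eq:main}
 n^{-Cn/R}\ \leq\ \frac{s_n(\nu)}{d}\ \leq\ (2R)^{-cn/R}.
\end{equation}
The lower bound holds for every $n$. The upper bound is achieved by a generator with all transition rates positive, in which $\nu$ and $\overline\nu$ are simple and are the only slowest eigenvalues.
\end{theorem}

For every fixed $\delta>0$, this gives $s_n(\nu)=d\,n^{-\Theta(n/R)}$ in the range $n^\delta\leq R\leq n/C$. For bounded $R$, the two exponents differ by a factor of order $\log n$, which we do not remove. The theorem can also be read as a trade between dissipation and size.

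\begin{corollary}\label{cor:states}
For $R\geq2$ and $1\leq p\leq R$, the least $n$ with $s_n(\nu)\leq dR^{-p}$ lies between two absolute constant multiples of $pR$.
\end{corollary}

\begin{proof}
The upper bound in \eqref{eq:main} shows that a large multiple of $pR$ suffices. Conversely, if $s_n(\nu)\leq dR^{-p}$ and $n\leq pR\leq R^2$, the lower bound gives $p\log R\leq2C(n/R)\log R$.
\end{proof}

In particular, a constant multiple of the number of states required by \eqref{eq:DD} already brings the cost down from the conjectured $dR^2$ to $d/R$.

\subsection{Prescribing the whole slow spectrum}

Fix $\Gamma>0$. The \emph{$\Gamma$-slow spectrum} of $Q$ is the multiset of its nonzero eigenvalues with real part greater than $-\Gamma$, counted with algebraic multiplicity. Let $s_n(\Lambda,\Gamma)$ be the infimum of $\sigma(Q)$ over generators with at most $n$ states whose $\Gamma$-slow spectrum is exactly $\Lambda$.

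\begin{theorem}[Minimal cost of a slow spectrum]\label{thm:list}
Let $\Lambda$ be a nonempty finite multiset in the strip $-\Gamma<\Real z<0$, invariant under conjugation, and put $d=\min_{\lambda\in\Lambda}(-\Real\lambda)$.
\begin{enumerate}
\item[(a)] As $n\to\infty$, one has $s_n(\Lambda,\Gamma)\leq n^{-d/(\Gamma-d)+o(1)}$.
\item[(b)] If $-d\notin\Lambda$, then $s_n(\Lambda,\Gamma)\geq c_{\Lambda,\Gamma}\,n^{-d/(\Gamma-d)}/\log n$ for large $n$, with $c_{\Lambda,\Gamma}>0$. Hence
\[
 \lim_{n\to\infty}\frac{\log s_n(\Lambda,\Gamma)}{\log n}=-\frac{d}{\Gamma-d}.
\]
\item[(c)] If $-d$ is a simple entry of $\Lambda$ and the only entry with real part $-d$, then $s_n(\Lambda,\Gamma)=0$ for large $n$.
\end{enumerate}
\end{theorem}

Part (a) answers the second question negatively. One may prescribe any finite number of harmonics, or none, and any gap behind them, and the entropy production can still be arbitrarily small. Part (b) gives the optimal finite-size substitute. For example, if all other modes decay at least twice as fast as the oscillating pair, the minimal cost is $n^{-1+o(1)}$.

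The situation changes when the entire spectrum is used.

\begin{theorem}[Trace inequality]\label{thm:trace}
For every irreducible generator and every $t>0$,
\begin{equation}\label{eq:trace}
 \sigma(Q)\geq-\frac4t\log\tr\ee^{tQ}.
\end{equation}
The constant $4$ cannot be increased.
\end{theorem}

Both ingredients of this inequality are standard. Its interest lies in its sharpness: it yields Theorem~\ref{thm:list}(b), and on the spectrum of a phase diffusion it returns \eqref{eq:OSB} up to a factor $1-O(R^{-1}\log R)$.

\subsection{Why closed walks determine the cost}

The trace of $\ee^{tQ}$ is a weighted count of closed walks. A nearly reversible chain has closed walks of total weight almost $1$ at every moderate time. An isolated oscillating pair lowers the trace by about $\ee^{-dt}$, and $n$ faster modes can conceal this deficit only until $t\approx\log n/(\Gamma-d)$. This explains the exponent in Theorem~\ref{thm:list}.

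Without a gap the argument has to use the eigenvector. A chain that rotates accurately visits many states in each period. After a time of order $(n/\omega)\log n$ it runs out of new states, and it then produces more closed walks than the spectrum permits.

In the other direction, we let the oscillator run only during rare excursions from a resting state. This normally creates a real eigenvalue slower than the oscillation. A suitable law for the length of the excursions cancels that eigenvalue exactly.

Section~\ref{sec:trace} proves the trace inequality and Theorem~\ref{thm:list}(b). Section~\ref{sec:lower} proves the lower bound in Theorem~\ref{thm:slowest}. Section~\ref{sec:leslie} constructs the excursions, and Section~\ref{sec:realization} derives all the upper bounds.

\section{From closed walks to the trace inequality}\label{sec:trace}

Write $Q_E$ for the principal submatrix on a set $E$ of states, and $\pi(\psi)=\sum_i\pi_i\psi_i$. For a real function $\psi$, put
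\[
 \mathcal E(\psi)=\sum_{i<j}\bigl(\sqrt{a_{ij}}\,\psi_i-\sqrt{a_{ji}}\,\psi_j\bigr)^2.
\]
The elementary inequality $(x-y)\log(x/y)\geq4(\sqrt x-\sqrt y)^2$ gives
\begin{equation}\label{eq:hellinger}
 \mathcal E(\one)=\sum_{i<j}\bigl(\sqrt{a_{ij}}-\sqrt{a_{ji}}\bigr)^2\leq\sigma(Q)/4.
\end{equation}
The next lemma uses geometric symmetrization, a classical device for nonnegative matrices~\cite{Schwenk}.

\begin{lemma}\label{lem:sym}
If $\psi\ne0$ vanishes outside $E$, then, for $t\geq0$,
\[
 \tr\ee^{tQ_E}\geq\exp\bigl(-t\,\mathcal E(\psi)/\pi(\psi^2)\bigr).
\]
\end{lemma}

\begin{proof}
Let $S_{ii}=Q_{ii}$ and $S_{ij}=\sqrt{Q_{ij}Q_{ji}}$ for $i\ne j$. Choose $L$ with $LI+Q\geq0$ entrywise. The weight of a closed walk for $LI+S$ is the geometric mean of the weights of that walk and its reversal for $LI+Q$. The arithmetic--geometric mean inequality therefore gives
\[
 \tr(LI+Q_E)^k\geq\tr(LI+S_E)^k\qquad(k\geq0).
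\]
Summing the exponential series, we obtain $\tr\ee^{tQ_E}\geq\tr\ee^{tS_E}\geq\ee^{t\lambda_{\max}(S_E)}$, since $S_E$ is symmetric. The vector $x_i=\sqrt{\pi_i}\,\psi_i$ is supported on $E$ and satisfies $x^{\mathsf T}Sx=-\mathcal E(\psi)$ and $x^{\mathsf T}x=\pi(\psi^2)$. Rayleigh's principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Take $\psi=\one$ in Lemma~\ref{lem:sym} and use \eqref{eq:hellinger}.

For optimality, put $h=2\pi/n$ and consider the $n$-cycle with forward and backward rates $d/h^2\pm\omega/(2h)$. As $n\to\infty$, its entropy production tends to $\omega^2/d$. Its $k$th Fourier eigenvalue tends to $-dk^2+\ii k\omega$ and has real part at most $-4dk^2/\pi^2$ for $|k|\leq n/2$. At $t=\pi/\omega$, dominated convergence and Poisson summation give
\[
 \tr\ee^{tQ}\longrightarrow\sum_{k\in\mathbb Z}(-1)^k\ee^{-\pi k^2/R}
 =\sqrt R\sum_{m\in\mathbb Z}\ee^{-\pi R(m+1/2)^2}.
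\]
For large $R$, the last expression is $(2+o(1))\sqrt R\,\ee^{-\pi R/4}$. The right side of \eqref{eq:trace} therefore tends to $(\omega^2/d)\bigl(1-O(R^{-1}\log R)\bigr)$. Letting $R\to\infty$ excludes any larger constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}(b)]
Write $\sum_{\lambda\in\Lambda}\ee^{\lambda t}=\ee^{-dt}(p(t)+o(1))$ as $t\to\infty$, where $p$ is the real trigonometric sum formed from the entries with real part $-d$. By hypothesis, $p$ has no constant term. If $\omega_1>0$ is one of its frequencies, there is a constant $C_p>0$ such that
\[
 \int_s^{s+L}p(t)(1-\cos\omega_1t)\,dt\leq-L+C_p
 \qquad\text{for all }s\text{ and all }L>0.
\]
With $L=2C_p$, it follows that every interval of length $L$ contains a point where $p\leq-1/4$.

Choose such a point $t\in[t_n,t_n+L]$, where $t_n=\log(16n)/(\Gamma-d)$. For large $n$, every admissible $Q$ satisfies
\[
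 \tr\ee^{tQ}\leq1-\tfrac18\ee^{-dt}+n\ee^{-\Gamma t}\leq1-\tfrac1{16}\ee^{-dt}.
\]
By \eqref{eq:trace}, $\sigma(Q)\geq\ee^{-dt}/(4t)$, which is the asserted bound.
\end{proof}

\section{A coherent mode forces closed walks}\label{sec:lower}

This section proves the lower bound in \eqref{eq:main}. Since $n^{-Cn/R}$ decreases with $n$, we may let $n$ be the order of $Q$. Scale time so that $d=1$, and assume $\sigma=\sigma(Q)<\infty$. Let
\[
 Qf=(-1+\ii R)f,\qquad \max_i|f_i|=|f_{i_0}|=1.
\]
All nonzero eigenvalues have real part at most $-1$. By \eqref{eq:DD}, $n/R\geq\pi$. The constants $C_0,C_1,\ldots$ below are absolute.

The following estimate is due to Gu~\cite{Gu}. We include its short proof.

\begin{lemma}\label{lem:gu}
One has $\sum_{i\ne j}a_{ij}|f_i-f_j|^2=2\pi(|f|^2)$ and $R^2\,\pi(|f|^2)\leq\sigma$.
\end{lemma}

\begin{proof}
The real part of $\pi(\overline f\,Qf)=(-1+\ii R)\,\pi(|f|^2)$, together with stationarity, gives the identity. The imaginary part gives
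\[
 R\,\pi(|f|^2)=\sum_{i<j}(a_{ij}-a_{ji})\Imag(\overline{f_i}f_j).
\]
Here $|\Imag(\overline{f_i}f_j)|\leq|f_i-f_j|$, and $\sum_{i<j}(a_{ij}-a_{ji})^2/(a_{ij}+a_{ji})\leq\sigma/2$ by \eqref{eq:hellinger}, where pairs with no flux are omitted. Cauchy--Schwarz yields $R^2\,\pi(|f|^2)^2\leq\sigma\,\pi(|f|^2)$.
\end{proof}

\subsection{A chain that follows the phase}

Put $\theta=1/(2n)$, $h=\theta/R$, and $P=\ee^{hQ}$, so that $Pf=\ee^{-h+\ii\theta}f$. On the states where $f\ne0$, define
\[
 W_i=\frac{\ee^h(P|f|)_i}{|f_i|}\geq1,\qquad
 K_{ij}=\frac{P_{ij}|f_j|}{(P|f|)_i}.
\]
The matrix $K$ is stochastic; it is the Doob-type transform of $P$ by $|f|$. Along any path $j_0,\ldots,j_\ell$ in these states,
\begin{equation}\label{eq:path}
 \prod_{r<\ell}K_{j_rj_{r+1}}
 =\ee^{\ell h}\,\frac{|f_{j_\ell}|}{|f_{j_0}|}\,
  \prod_{r<\ell}\frac{P_{j_rj_{r+1}}}{W_{j_r}}.
\end{equation}

Let $(X_r)$ be the chain with kernel $K$ and $X_0=i_0$, and let $(\mathcal F_r)$ be its filtration. Choose real arguments $\varphi_r$ of $f_{X_r}$ such that
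\[
 \varphi_{r+1}-\varphi_r=\theta+\Delta_r,\qquad -\pi<\Delta_r\leq\pi.
\]
The eigenvalue equation says that $\mathbb E[\ee^{\ii\Delta_r}\mid\mathcal F_r]=1/W_{X_r}$. With $x_r=1-1/W_{X_r}\in[0,1)$, we thus have
\begin{equation}\label{eq:moments}
 \mathbb E[\sin\Delta_r\mid\mathcal F_r]=0,\qquad
 \mathbb E[1-\cos\Delta_r\mid\mathcal F_r]=x_r,\qquad
 W_{X_r}\geq\ee^{x_r}.
\end{equation}
The same number $x_r$ measures the noise in the phase and bounds from below the logarithmic gain of $P$ over $K$ in \eqref{eq:path}.

\begin{proposition}\label{prop:return}
There is an absolute constant $C_2\geq1$ with the following property. Let $\alpha\geq1$ and $J=\lfloor4C_2\alpha n^2\rfloor+1$. With probability at least $1-2J\ee^{-\alpha}$, there are $0\leq k<l\leq J$ with
\begin{equation}\label{eq:heavy}
 X_k=X_l,\qquad \sum_{k\leq r<l}x_r\geq\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau_0=0$. Let $\tau_{p+1}$ be the first $l$ with $\sum_{\tau_p\leq r<l}x_r\geq\alpha$, or $J$ if this is smaller. Window $p$ consists of the steps $\tau_p\leq r<\tau_{p+1}$. At most $J$ windows are nonempty, and $\sum x_r\leq\alpha+1$ on each. Whether step $r$ belongs to window $p$ is determined by $\mathcal F_r$.

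For a suitable $C_0$, the inequalities
\[
 \ee^{\Delta^2}\leq1+C_0(1-\cos\Delta),\qquad
 \ee^{-\Delta}\leq1-\sin\Delta+C_0(1-\cos\Delta)
\]
hold on $[-\pi,\pi]$. By \eqref{eq:moments}, $\mathbb E[\ee^{U_r-C_0x_r}\mid\mathcal F_r]\leq1$ for both $U_r=\Delta_r^2$ and $U_r=-\Delta_r$. Multiply over a window and apply Markov's inequality. Outside an event of probability $2J\ee^{-\alpha}$, every window satisfies
\begin{equation}\label{eq:window}
 \sum\Delta_r^2\leq C_1\alpha,\qquad
 \sum\Delta_r\geq-C_1\alpha,\qquad C_1=2C_0+1.
\end{equation}

Consider a nonempty window satisfying \eqref{eq:window}. Let it have $D$ steps and visit $m$ distinct states, including both endpoints. We claim that
\begin{equation}\label{eq:count}
 D\theta\leq C_2\alpha m,\qquad C_2=4C_1+4\pi.
\end{equation}
This is clear if $D\theta<2C_1\alpha+4\pi$. Otherwise the phase advances over the window by $\Phi\geq D\theta/2\geq2\pi$. The arguments of the $m$ visited values, repeated with period $2\pi$, cut the interval between the initial and final phases into at most $m(\Phi/2\pi+1)\leq m\Phi/\pi$ pieces. Each piece is crossed completely by some step. The square of a step is at least the sum of the squares of the pieces it crosses. Hence Cauchy--Schwarz gives
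\[
 \frac{\pi D\theta}{2m}\leq\frac{\pi\Phi}{m}
 \leq\sum(\theta+\Delta_r)^2
 \leq2D\theta^2+2C_1\alpha
 \leq\frac{D\theta}{m}+2C_1\alpha,
\]
where we used $2\theta=1/n\leq1/m$. Since $\pi/2-1>1/2$, this proves \eqref{eq:count}.

Suppose that \eqref{eq:window} holds on every window but no pair satisfies \eqref{eq:heavy}. Two nonconsecutive nonempty windows are separated by a window with $\sum x_r\geq\alpha$, so they have no state in common. The numbers $m$ therefore add up to at most $2n$. Summing \eqref{eq:count} gives $J\theta\leq2C_2\alpha n$, contrary to the definition of $J$.
\end{proof}

\subsection{Comparing the closed walks with the spectrum}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:slowest}]
Take $\alpha=C_3\log n$, with $C_3$ so large that $\ee^\alpha\geq4nJ^2$ for all $n\geq3$. This is possible because $J\leq5C_2C_3n^3$. Put
\[
 T=Jh\leq C_4\frac nR\log n,\qquad
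 \zeta=\frac{\ee^{-T}}{4J},\qquad
 F=\{i:|f_i|>\zeta\},
\]
and let $E$ be the complement of $F$. We count closed walks in $F$ and in $E$ separately.

By \eqref{eq:path}, $\mathbb P(X_k\in E)\leq\ee^{kh}\zeta\leq1/(4J)$ for $1\leq k\leq J$. Combined with Proposition~\ref{prop:return}, this shows that, with probability at least $1/2$, the chain stays in $F$ up to time $J$ and \eqref{eq:heavy} occurs. There are at most $J^2$ pairs $(k,l)$. For one of them, the probability that $X_k,\ldots,X_l$ lies in $F$ and satisfies \eqref{eq:heavy} is at least $1/(2J^2)$.

Put $\ell=l-k$ and $t=\ell h\leq T$. By the Markov property, \eqref{eq:path}, and \eqref{eq:moments}, that probability is at most $\ee^{t-\alpha}\tr(P_F)^\ell$. Consequently,
\[
 \tr(P_F)^\ell\geq\frac{\ee^{\alpha-t}}{2J^2}\geq2n\ee^{-t}.
\]
On the other hand, the location of the spectrum gives
\[
 \tr(P_E)^\ell+\tr(P_F)^\ell\leq\tr\ee^{tQ}\leq1+n\ee^{-t}.
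\]
Since $P_E\geq\ee^{hQ_E}$ entrywise, we conclude that
\begin{equation}\label{eq:deficit}
 \tr\ee^{tQ_E}\leq1-n\ee^{-t}.
\end{equation}

Assume now that $\sigma\leq\zeta^2/16$. The function $\psi=\max(1-|f|/\zeta,0)$ vanishes on $F$ and takes values in $[0,1]$. Lemma~\ref{lem:gu} and $R\geq1$ give $\pi(|f|^2)\leq\sigma$, and so
\[
 \pi(\psi^2)\geq\pi(\psi)^2\geq(1-\sqrt\sigma/\zeta)^2\geq\tfrac12.
\]
Write
\[
 \sqrt{a_{ij}}\,\psi_i-\sqrt{a_{ji}}\,\psi_j
 =\bigl(\sqrt{a_{ij}}-\sqrt{a_{ji}}\bigr)\psi_j+\sqrt{a_{ij}}\,(\psi_i-\psi_j)
\]
and note that $|\psi_i-\psi_j|\leq|f_i-f_j|/\zeta$. From \eqref{eq:hellinger} and Lemma~\ref{lem:gu},
\[
 \mathcal E(\psi)\leq\frac\sigma2+\frac{4\sigma}{\zeta^2}\leq\frac{5\sigma}{\zeta^2}.
\]
Lemma~\ref{lem:sym} yields $\tr\ee^{tQ_E}\geq1-10T\sigma/\zeta^2$. Comparison with \eqref{eq:deficit} gives $\sigma\geq\zeta^2\ee^{-T}/(10T)$.

Whether or not $\sigma\leq\zeta^2/16$, we have shown that
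\[
 \sigma\geq\frac{\zeta^2\ee^{-2T}}{16}=\frac{\ee^{-4T}}{256J^2}.
\]
Here $J$ is polynomial in $n$ and $n/R\geq\pi$, so the right side is at least $n^{-Cn/R}$.
\end{proof}

\section{A Leslie chain that cancels one eigenvalue}\label{sec:leslie}

We now construct generators. A stochastic Leslie matrix~\cite{Kirkland} either advances by one stage or returns to its first stage. We add a holding probability at the last stage and choose the survival probabilities so that this slow stage leaves no slow eigenvalue. That a nonreversible chain can have a spectral gap much larger than its exit rates suggest was shown, in a different form, by Mehta and Schulman~\cite{MS}. Truncated power series with prescribed power sums also underlie Laffey's construction~\cite{Laffey} in the nonnegative inverse eigenvalue problem.

\subsection{The survival sequence}

For $A>1$ and an integer $k\geq1$, put $u_j=\min(A^{j-k},1)$ and define
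\begin{equation}\label{eq:vw}
 \begin{gathered}
 v(y)=\sum_{j\geq0}v_jy^j=\exp\Bigl(\sum_{j\geq1}\frac{u_jy^j}{j}\Bigr),\\
 w(y)=\sum_{j\geq0}w_jy^j=(1-y)v(y)=\exp\Bigl(-\sum_{j=1}^{k-1}\frac{(1-u_j)y^j}{j}\Bigr).
 \end{gathered}
\end{equation}
Thus $1/v$ is a smoothed Weierstrass primary factor, and $w$ is entire and has no zeros. Write $w^{[N]}$ for its Taylor polynomial of degree $N$.

\begin{lemma}\label{lem:sequence}
One has $v_0=1$, $v_1=A^{1-k}$, and $0<v_{j+1}\leq Av_j$ for all $j\geq0$. There is a constant $C_A\geq1$, depending only on $A$, such that $w^{[N]}$ has no zero in $|y|\leq M$ whenever
\begin{equation}\label{eq:N}
 M\geq1,\qquad N\geq C_AkM^k.
\end{equation}
\end{lemma}

\begin{proof}
Logarithmic differentiation gives $jv_j=\sum_{i=1}^ju_iv_{j-i}$. This proves positivity and the first two values. Since $u_1\leq A$ and $u_{i+1}\leq Au_i$,
\[
 (j+1)v_{j+1}=u_1v_j+\sum_{i=1}^ju_{i+1}v_{j-i}\leq A(j+1)v_j.
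\]

To estimate the tail of $w$, group its coefficients:
\[
 \beta_0=\sum_{j=2}^k|w_j|,\qquad
 \beta_r=\sum_{rk<j\leq(r+1)k}|w_j|\quad(r\geq1).
\]
For $1\leq j\leq k$ we have $k/j\leq k-j+1$, so $\sum_{j\leq k}u_j/j\leq k^{-1}\sum_{i\geq0}(i+1)A^{-i}$. As $w_j=v_j-v_{j-1}$, it follows that
\[
 \beta_0\leq2\sum_{j=1}^kv_j\leq2\Bigl(\exp\sum_{j\leq k}\frac{u_j}{j}-1\Bigr)\leq\frac{B}{k},
\]
with $B$ depending only on $A$. Logarithmic differentiation of $w$ gives
\begin{equation}\label{eq:wrec}
 |w_j|\leq\frac1j\sum_{i=1}^{k-1}|w_{j-i}|\qquad(j>k),
\end{equation}
and every index on the right is at least $2$. The partial sums $\sum_{l=2}^j|w_l|$ therefore grow by a factor at most $1+1/k$ at each $j>k$, whence $\beta_1\leq\ee\beta_0$. For $r\geq2$, summing \eqref{eq:wrec} over the $r$th group gives $\beta_r\leq(\beta_{r-1}+\beta_r)/r$, that is, $\beta_r\leq\beta_{r-1}/(r-1)$. Thus
\[
 \beta_r\leq\frac{\ee B}{k\,(r-1)!}\qquad(r\geq1).
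\]

Put $X=M^k\geq1$ and $r_0=\lfloor N/k\rfloor\geq1$. On $|y|\leq M$,
\[
 |w(y)-w^{[N]}(y)|
 \leq\frac{\ee B}{k}\sum_{r\geq r_0}\frac{X^{r+1}}{(r-1)!}
 \leq\frac{\ee B}{k}\,X^2\,2^{1-r_0}\ee^{2X}.
\]
By convexity, $(M^j-1)/j\leq(X-1)/k$ for $j<k$. Hence $\sum_{j<k}M^j/j\leq X+\log k$, and \eqref{eq:vw} gives $|w(y)|\geq\ee^{-X}/k$ on the same disk. This exceeds the truncation error once $r_0$ is a sufficiently large multiple of $X$, with the multiple depending only on $B$.
\end{proof}

\subsection{Attaching a generator to the last stage}

\begin{proposition}\label{prop:gate}
Let $G$ be an irreducible generator on a set $\Omega$ of $m$ states. Let $\varrho>0$, $0<b<1$, and $1<A<1/b$, and suppose that $k,M,N$ satisfy \eqref{eq:N}. There is an irreducible generator $Q_0$ on $\{0,\ldots,N-1\}\cup\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] Its nonzero eigenvalues are the numbers $\lambda-\varrho(1-b)$, where $\lambda$ runs through the nonzero eigenvalues of $G$, together with $N$ numbers of real part less than $-\varrho(1-b/M)$.
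\item[(ii)] Its stationary distribution satisfies $1-\pi_0\leq A^{-k}/(1-bA)$.
\item[(iii)] Its exit rates exceed the largest exit rate of $G$ by at most $\varrho$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\leq j<N$, put $q_j=bv_{j+1}/v_j$. Lemma~\ref{lem:sequence} gives $0<q_j\leq bA<1$. State $j$ advances to $j+1$ at rate $\varrho q_j$, where $N$ stands for a fixed state of $\Omega$. If $j\geq1$, it also returns to $0$ at rate $\varrho(1-q_j)$. Inside $\Omega$ the chain follows $G$ and, in addition, returns to $0$ at rate $\varrho(1-b)$ from every state. Irreducibility and (iii) are immediate.

The functions that are constant on $\Omega$ form an invariant subspace. On the quotient, $Q_0$ acts as $G-\varrho(1-b)I$ acts on $\mathbb C^\Omega$ modulo constants. This supplies the first group of eigenvalues in (i). On the subspace, $Q_0$ acts as $\varrho(\overline P-I)$, where $\overline P$ is the stochastic matrix on $\{0,\ldots,N\}$ with
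\[
 \overline P_{j,j+1}=q_j,\quad \overline P_{j,0}=1-q_j\quad(j<N),\qquad
 \overline P_{N,N}=b,\quad \overline P_{N,0}=1-b.
\]
Its first return time $\tau$ to $0$ satisfies $\mathbb P(\tau>j)=b^jv_{\min(j,N)}$. Deleting state $0$ leaves a triangular matrix with diagonal $0,\ldots,0,b$. For small $x$, the Schur complement at state $0$ therefore gives
\begin{align*}
 \det(I-x\overline P)
 &=(1-bx)\bigl(1-\mathbb E x^\tau\bigr)\\
 &=(1-x)(1-bx)\sum_{j\geq0}v_{\min(j,N)}(bx)^j
 =(1-x)\,w^{[N]}(bx).
\end{align*}
This is an identity of polynomials. By Lemma~\ref{lem:sequence}, the $N$ eigenvalues of $\overline P$ other than $1$ have modulus less than $b/M$. This completes (i).

Finally, $\pi_0=1/\mathbb E\tau$, so
\[
 1-\pi_0\leq\mathbb E\tau-1=\sum_{j\geq1}\mathbb P(\tau>j)
 \leq\sum_{j\geq1}b^jA^{j-k}\leq\frac{A^{-k}}{1-bA}.\qedhere
\]
\end{proof}

\subsection{Adding reverse transitions}

The generator $Q_0$ has one-way transitions, so its entropy production may be infinite. Its eigenvalues can also be very sensitive to perturbation. We therefore add reverse transitions by a rank-one change of Brauer type~\cite{Brauer}, whose effect on the spectrum is exact. Below, $\one\pi$ is the matrix with every row equal to $\pi$.

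\begin{lemma}\label{lem:reset}
Let $Q_0$ be an irreducible $n$-state generator with exit rates at most $L$ and stationary distribution $\pi$. Suppose that $1-\pi_0\leq\eta$ for some state $0$, where $\eta>0$. For $\kappa>0$, put $Q=Q_0+\kappa(\one\pi-I)$. All transition rates of $Q$ are positive, its nonzero eigenvalues are those of $Q_0$ shifted by $-\kappa$, and
\begin{equation}\label{eq:reset}
 \sigma(Q)\leq2L\eta\log\Bigl(1+\frac{nL}{2\kappa\eta}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Both generators annihilate constants, and $Q$ acts as $Q_0-\kappa I$ modulo constants. This gives the spectrum. The stationary distribution is unchanged, and the fluxes are $a_{ij}=a^0_{ij}+\kappa\pi_i\pi_j$, where $a^0_{ij}$ are the fluxes of $Q_0$.

Label a pair so that $a^0_{ij}\geq a^0_{ji}$. Since $a^0_{ij}\leq L\pi_i$, its term in \eqref{eq:sigma} is at most $a^0_{ij}\log(1+L/(\kappa\pi_j))$. Let $z_j=\sum_{i\ne j}a^0_{ij}$. By stationarity this is also the flux out of $j$, so $z_j\leq L\pi_j$. Hence
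\[
 \sigma(Q)\leq\sum_jz_j\log\Bigl(1+\frac{L^2}{\kappa z_j}\Bigr).
\]
We have $\sum_{j\ne0}z_j\leq L\eta$, and $z_0\leq L\eta$ because $z_0$ is the flux into $0$ from the other states. The function $z\mapsto z\log(1+L^2/(\kappa z))$ is increasing and concave. Jensen's inequality now gives \eqref{eq:reset}.
\end{proof}

\section{The realizing generators}\label{sec:realization}

\subsection{A uniform cycle realizes the slowest mode}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:slowest}]
Let $d=1$ and $n\geq64R$. Put $m=\lceil n/2\rceil$, $N=\lfloor n/2\rfloor$, and $\gamma=R\tan(\pi/m)$. Then
\[
 \pi R/n\leq\gamma\leq8R/n\leq1/8.
\]
Let $G$ be the one-way $m$-cycle with all rates equal to $R/\sin(2\pi/m)$. Its slowest eigenvalues are exactly $-\gamma\pm\ii R$, and they are simple. Choose
\[
 \varrho=2,\qquad b=\tfrac12+\gamma,\qquad A=\tfrac32,\qquad
 M=1+\gamma,\qquad \kappa=\gamma,\qquad
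 k=\Bigl\lfloor c_1\frac nR\log(2R)\Bigr\rfloor,
\]
where $c_1=\min\{1/16,\,1/(6C_{3/2})\}$. We take $n/R$ large enough that $k\geq1$.

We have $bA\leq15/16$ and $M^k\leq\ee^{\gamma k}\leq\sqrt{2R}$. Since $\sqrt{2R}\,\log(2R)\leq2R$, it follows that
\[
 C_AkM^k\leq2C_Ac_1n\leq n/3\leq N.
\]
Apply Proposition~\ref{prop:gate} and then Lemma~\ref{lem:reset}. The eigenvalues of $G$ are shifted by $-\varrho(1-b)-\kappa=-1+\gamma$, so its slowest pair becomes $-1\pm\ii R$. The $N$ additional eigenvalues have real part less than
\[
 \frac{1+2\gamma}{1+\gamma}-2-\gamma\leq-1.
\]
The resulting generator thus has the required spectrum.

In \eqref{eq:reset} we may take $L=n^2$ and $\eta=16(2/3)^k$, and we have $\kappa\geq\pi/n$. Using $\log(1+z)\leq2\sqrt z$, we find
\[
 \sigma(Q)\leq\sqrt{8nL^3\eta/\kappa}\leq8n^4(2/3)^{k/2}.
\]
With $x=n/R$, the last expression is at most $x^4(2R)^{4-c_1x/5}$. Once $x$ exceeds an absolute constant, this is at most $(2R)^{-c_1x/10}$.
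\end{proof}

\subsection{Arbitrary slow spectra}

We use the following consequence of the Boyle--Handelman theorem~\cite{BH}. Suppose that a finite self-conjugate list of nonzero complex numbers has one positive entry exceeding the moduli of all the others, and that all its power sums are positive. Then it is the nonzero spectrum of a primitive nonnegative matrix.

\begin{lemma}\label{lem:BH}
Every finite self-conjugate multiset $\Lambda'$ in a strip $-\Gamma'<\Real z<0$ is the $\Gamma'$-slow spectrum of an irreducible generator.
\end{lemma}

\begin{proof}
Choose $L>\Gamma'$ so large that $0<|1+\lambda/L|<1$ for all $\lambda\in\Lambda'$. The list consisting of $1$ and these numbers $1+\lambda/L$ has only finitely many nonpositive power sums. Appending enough copies of $1-\Gamma'/L$ makes them all positive. The resulting list is the nonzero spectrum of a primitive matrix. Conjugation by the diagonal matrix of its Perron vector makes this a stochastic matrix $P$. Then $L(P-I)$ has eigenvalues $0$, the entries of $\Lambda'$, and copies of $-\Gamma'$ and $-L$.
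\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}(a)]
Fix $0<\delta<d/3$ and $\varrho>\Gamma$. By Lemma~\ref{lem:BH}, there is a generator $G$ whose $(\Gamma-d+\delta)$-slow spectrum is $\Lambda+(d-\delta)$. Let $m$ be its order, and put
\[
 b=1-\frac{d-2\delta}{\varrho},\qquad
 A=\Bigl(1-\frac{d-3\delta}{\varrho}\Bigr)^{-1},\qquad
 M=\frac{b}{1-\Gamma/\varrho},\qquad \kappa=\delta.
\]
Then $1<A<1/b$ and $M>1$. For large $n$, put $N=n-m$ and take the largest $k$ satisfying \eqref{eq:N}. Thus $k=(1+o(1))\log n/\log M$.

Apply Proposition~\ref{prop:gate} and Lemma~\ref{lem:reset}. The nonzero eigenvalues of $G$ are shifted by $-(d-\delta)$, and the $N$ additional eigenvalues have real part less than $-\Gamma$. The $\Gamma$-slow spectrum is therefore exactly $\Lambda$. The exit rates are bounded independently of $n$, and \eqref{eq:reset} with $\eta=A^{-k}/(1-bA)$ gives
\[
 s_n(\Lambda,\Gamma)\leq n^{-\log A/\log M+o(1)}.
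\]
As $\varrho\to\infty$, the ratio $\log A/\log M$ tends to $(d-3\delta)/(\Gamma-d+2\delta)$. Letting $\delta\downarrow0$ proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}(c)]
Here the real eigenvalue created by the excursions is wanted, so no Leslie chain is needed. Choose $G$ with $(\Gamma-d)$-slow spectrum $(\Lambda\setminus\{-d\})+d$, and let $\pi_G$ be its stationary distribution. For $0<x<d/2$, run $G+x(\one\pi_G-I)$ on its state set $\Omega$. Add a state $0$ that enters $\Omega$ at rate $x$, and let every state of $\Omega$ return to $0$ at rate $d/2-x$.

Splitting off the functions that are constant on $\Omega$, as in Proposition~\ref{prop:gate}, shows that the nonzero eigenvalues are $-d/2$ and those of $G$ shifted by $-d/2$. Moreover, $1-\pi_0=2x/d$. Lemma~\ref{lem:reset} with $\kappa=d/2$ produces a generator with $\Gamma$-slow spectrum $\Lambda$. Its order does not depend on $x$, and its entropy production tends to $0$ as $x\downarrow0$.
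\end{proof}

\section{Conclusion}

The dissipation forced by slow eigenvalues is a finite-size effect. When only the slowest mode is prescribed, the minimal cost is $d\,n^{-\Theta(n/R)}$ as long as $CR\leq n\leq R^{O(1)}$. When the oscillating modes are separated from the rest of the spectrum, the decay in $n$ becomes polynomial, with exponent $d/(\Gamma-d)$. In both cases the lower bound compares closed walks with the trace, and one Leslie construction supplies the matching upper bound. A bound that is uniform in $n$ must use further information, such as the whole spectrum in \eqref{eq:trace} or the eigenvector in Lemma~\ref{lem:gu}. In our examples the oscillation takes place on states of very small stationary probability, as that lemma requires.

Two cases are left open. For fixed $R$, Theorem~\ref{thm:slowest} places $\log(d/s_n)$ only between constant multiples of $n$ and $n\log n$. If $-d$ belongs to $\Lambda$ and shares its real part with another entry, Theorem~\ref{thm:list} gives only the upper bound (a).

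\end{document}
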